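# Work from quantum coherence with a finite working substance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the coherence of a reservoir a finite engine can turn into work when no external phase reference is supplied. The second law for coherent reservoirs is shown to be one limit of a family of inequalities. The other members contain an entropy production controlled by the number $d$ of energy levels of the working substance. For a reservoir of atoms in a full-rank state, the largest work per atom is $T[\mathscr C-\Theta(d^{-2/r})]$. Here $\mathscr C$ is the relative entropy of coherence, and $r$ is the number of rationally independent frequencies at which the atoms are coherent. This order is attained by an explicit engine that builds its phase reference from the atoms themselves. The efficiency gain over the Carnot value is reduced by the same order.

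***Introduction.—*** A reservoir with thermal populations can still carry coherence between its energy levels, and this coherence can fuel an engine [1,2]. Ma, Liu, and Sun [3] expressed the effect as a modified second law,

$$
\Delta S_{\rm S}\ge \frac{Q}{T}+\frac{Q^2}{2C_{\rm E}T^2}+\Delta\mathscr C_{\rm E}. \tag{1}
$$

Here $Q$ is the heat that the system S draws from a reservoir E of temperature $T$ and heat capacity $C_{\rm E}$, and $\mathscr C_{\rm E}$ is the relative entropy of coherence [4] of E. By neglecting system–reservoir correlations they turned Eq. (1) into an equality, which gives the extra work $T|\Delta\mathscr C_{\rm E}|$. Nonperturbative versions of such entropy balances are also known [5–7]. They do not say how closely a finite engine can approach equality.

Equality can be approached with a classical field locked to the phase of the coherence [8,9], but such a field is itself an unbounded source of coherence. With no phase reference, the coherence of a single atom yields no work [10–12]. Processing $n$ atoms jointly leaves a loss of order $(\ln n)/n$ per atom [12].

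The closest earlier results concern finite references. Building on Åberg's reusable ladder [13], Korzekwa *et al.* [14] showed that a machine with a prepared reference can convert almost all of the coherence of a pure qubit, and that a bounded machine cannot convert all of it. Łobejko [15] found the energy left locked by a weight in a given state. A single use of a ladder was optimized for a pure, equally weighted qubit in Ref. [16], in the setting of accessible entanglement. More recently, catalysts of unrestricted size were shown to restore the free-energy law [17], and inverse-square lower bounds on the residual correlations of finite catalysts were reported [18]. To our knowledge, the optimal loss of a continuously running engine of given size has not been determined.

In this Letter we determine it up to a constant factor for every full-rank atomic state, and up to a logarithm for all other states. We first strengthen Eq. (1), then bound the new term in terms of the size of the working substance, and finally construct an engine that matches the bound.

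***Thermodynamics without an external phase reference.—*** All systems are finite dimensional. We set $\hbar=k_{\rm B}=1$ and use the interaction picture. For any collection of systems, $\mathcal D$ denotes dephasing between the eigenspaces of their *total* energy, and $\mathscr C(\tau)=S(\mathcal D\tau)-S(\tau)$.

The working substance S has at most $d$ distinct energy levels, with arbitrary degeneracies. The reservoir E consists of atoms ${\rm A}_1,\dots,{\rm A}_N$ and thermal parts ${\rm B}_1,\dots,{\rm B}_N$. Each ${\rm B}_i$ has an arbitrary Hamiltonian and is in its Gibbs state at temperature $T$. Each atom is in a state $\rho$ with $\mathcal D\rho=\gamma$, the atomic Gibbs state, as in Ref. [3]. All parts are initially uncorrelated.

Stroke $i$ is a channel $\Phi_i$ on ${\rm SA}_i{\rm B}_i$, after which ${\rm A}_i{\rm B}_i$ do not return. With $H=H_{\rm S}+H_{\rm A}+H_{\rm B}$, we require

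$$
\Phi_i(\mathbb 1)=\mathbb 1,\qquad \Phi_i(e^{-iHt}Xe^{iHt})=e^{-iHt}\Phi_i(X)e^{iHt}. \tag{2}
$$

The first condition says that the work source is not an entropy sink. The second says that it supplies no phase. Energy-conserving unitaries, such as resonant Jaynes–Cummings evolution, satisfy both. So does any unitary $U$ *applied at a random time*, meaning the long-time average of conjugation by $e^{iHt}Ue^{-iHt}$. The Kraus operators of that channel are the parts of $U$ that change $H$ by a definite amount. Compositions and mixtures preserve Eq. (2).

The heat $Q$ is the total energy lost by E, and the mean work output is $W=Q-\Delta\langle H_{\rm S}\rangle$.

Define the coherence of $\rho$ that remains *locked* relative to a state $\omega$ of S by

$$
\Lambda(\rho|\omega)=\mathscr C(\omega\otimes\rho)-\mathscr C(\omega)=S({\rm A|S})_{\mathcal D(\omega\otimes\rho)}-S(\rho). \tag{3}
$$

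It lies between $0$ and $\mathscr C(\rho)$, and $\mathscr C(\rho)-\Lambda$ is the synergy of Vaccaro *et al.* [11].

Now add a fictitious spectator R, with any Hamiltonian and in any state $\chi$, which takes no part in the dynamics. Spectators of this kind appear in the single-shot conditions of Ref. [19]. Let $\omega_i$ be the state of S before stroke $i$, and let $\rho_i'$ be the state of the outgoing atom. Put $\tau=\mathcal D(\chi\otimes\omega_i\otimes\rho)\otimes\gamma_{\rm B}$ and $\tau'=\Phi_i(\tau)$. Unitality gives $S(\tau)\le S(\tau')$, so strong subadditivity yields

$$
S({\rm RS})_\tau+S({\rm A|RS})_\tau+S({\rm B})_\tau\le S({\rm RS})_{\tau'}+S({\rm A|R})_{\tau'}+S({\rm B})_{\tau'}. \tag{4}
$$

Since $\mathcal D$ is a time average, it commutes with $\Phi_i$ and with partial traces. The two conditional entropies are therefore $S(\rho)+\Lambda(\rho|\omega_i\otimes\chi)$ and $S(\rho_i')+\Lambda(\rho_i'|\chi)$. Up to the constant $S(\mathcal D\chi)$, the entropy of RS is the state function $S^\chi_{\rm S}=S(\omega)+\Lambda(\omega|\chi)$.

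We sum Eq. (4) over $i$ and write each atomic entropy as a dephased entropy minus a coherence. Let $S_{\rm eq}(U)$ be the largest entropy of E at mean energy $U$. The dephased entropies of the parts of E add up to $S_{\rm eq}(U_{\rm E})$ initially, and to at most $S_{\rm eq}(U_{\rm E}-Q)$ finally. Thus, for every $\chi$,

$$
\boxed{\ \Delta S^\chi_{\rm S}\ \ge\ \Sigma(Q)+\Delta\mathscr C_{\rm E}+\Xi_\chi,\qquad \Xi_\chi=\sum_{i=1}^N\big[\Lambda(\rho|\omega_i\otimes\chi)-\Lambda(\rho_i'|\chi)\big].\ } \tag{5}
$$

Here $\Delta\mathscr C_{\rm E}=\sum_i[\mathscr C(\rho_i')-\mathscr C(\rho)]$ is counted atom by atom, as in the example of Ref. [3]. The function

$$
\Sigma(Q)=S_{\rm eq}(U_{\rm E})-S_{\rm eq}(U_{\rm E}-Q)=\frac QT+\frac{Q^2}{2C_{\rm E}T^2}+O(Q^3)
$$

is the known finite-reservoir term [5,6]. Concavity of $S_{\rm eq}$ gives $\Sigma(Q)\ge Q/T$.

When R approaches an ideal clock, every $\Lambda$ vanishes and Eq. (5) reduces to Eq. (1). A trivial spectator gives instead

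$$
\Delta S(\mathcal D\omega)\ \ge\ \Sigma(Q)-\sum_{i=1}^N\big[\mathscr C(\rho)-\Lambda(\rho|\omega_i)\big]. \tag{6}
$$

Over a cycle, $\Delta S^\chi_{\rm S}=0$ for all $\chi$, so one may use whichever spectator makes $\Xi_\chi$ largest.

***Finite working substance with coherence.—*** Let $\Lambda_d(\rho)$ be the infimum of $\Lambda(\rho|\omega)$ over all Hamiltonians with at most $d$ levels and all states $\omega$.

Call $E-E'$ a *coherent frequency* if $\rho$ has a nonzero matrix element between the energies $E$ and $E'$. Let $r\ge1$ be the dimension of the span of these frequencies over the rationals. Choose $r$ nonzero matrix elements of $\rho$ at rationally independent frequencies, and let $\mu_*$ be their smallest modulus. In Sec. I of the Supplementary Materials (SM) we prove that, for every $d$,

$$
\Lambda_d(\rho)\ge\frac{2\mu_*^2}{3r}\,(2d)^{-2/r}. \tag{7}
$$

For a two-level atom with gap $\Omega$, off-diagonal element $\mu$, and Bloch-vector length $z$, we also find the exact leading coefficient:

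$$
\Lambda_d(\rho)\ge\frac43|\mu|^2\sin^2\frac{\pi}{2(d+1)},\qquad \lim_{d\to\infty}d^2\Lambda_d(\rho)=2\pi^2M(\rho), \tag{8}
$$

$$
M(\rho)=\kappa(z)|\mu|^2,\qquad \kappa(z)=\frac{z-(1-z^2)\,{\rm artanh}\,z}{z^3}=\sum_{j\ge0}\frac{2z^{2j}}{(2j+1)(2j+3)}. \tag{9}
$$

The series shows that $\kappa$ increases continuously from $2/3$ to $1$ on $[0,1]$.

A spectator of intermediate size constrains engines that consume only part of the coherence. Let S be a $d$-level ladder of spacing $\Omega$. Fix $0\le M'<M(\rho)$, and suppose that the average of $M(\rho_i')$ is at most $M'$. Then a suitable $\chi$ gives

$$
\frac{\Xi_\chi}{N}\ge\frac{2\pi^2}{d^2}\Big[\big(M(\rho)^{1/3}-M'^{1/3}\big)^3-o(1)\Big], \tag{10}
$$

where $o(1)\to0$ as $d\to\infty$, uniformly in $N$ and in the protocol. At fixed populations, $M$ and $\mathscr C$ both increase strictly with $|\mu|$. Consuming any fixed fraction of the coherence at fixed populations therefore produces an entropy of order at least $d^{-2}$ per atom.

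***Attaining the bound with a self-locking engine.—*** Write the supremum of $\limsup_{N\to\infty}W/N$, over all $d$-level working substances, initial states, and sequences of strokes, as $T[\mathscr C(\rho)-\delta_d]$. Equation (6) gives $\delta_d\ge\Lambda_d$.

It is not evident that this bound has the right order. Each use disturbs the reference, its energy diffuses toward the ends of the spectrum, and only noisy atoms are available to repair it. Our main result is that all these costs can be kept at the order of $\Lambda_d$. *For every coherent full-rank $\rho$ there are constants $c_1,c_2>0$ such that, for all $d$,*

$$
\boxed{\ c_1\,d^{-2/r}\le\delta_d\le c_2\,d^{-2/r}.\ } \tag{11}
$$

*The upper bound is achieved by a periodic protocol with $\dim{\rm S}\le d$, from any initial state of S. For singular $\rho$ the same holds with an extra factor $\ln(d+1)$ in the upper bound.*

The lower bound is Eq. (7). The engine is constructed in Sec. II of the SM, and uses $r$ ladders of length $L\sim d^{1/r}$. Each atom deposits its energy in the ladders, and its state relative to them moves into a degenerate register, where coherence is no longer locked. Before work is extracted, the register gives a ladder a phase kick of size $L^{-2}$ that pulls it toward the phase of the atoms. Smooth measurements at randomly chosen scales keep the ladders away from their ends. The resulting phase diffusion is $O(L^{-4})$ per stroke, the order found in Heisenberg-limited lasers [20]. The stationary phase variance and the lost work are then both $O(L^{-2})$.

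Table I compares the regimes.

| Available reference | Coherence lost per atom |
|---|---|
| External phase-locked field [8,9] | $0$ |
| Incoherent working substance [10–12] | $\mathscr C(\rho)$ |
| Block of $d$ two-level atoms [12] | of order $(\ln d)/d$ |
| Bounded reusable reference [14] | positive |
| Optimal $d$-level engine, Eq. (11) | $\Theta(d^{-2/r})$ |

*Table I. Loss in converting coherence into work. The last row is for full-rank atoms. Two-level atoms have $r=1$.*

***Efficiency beyond the Carnot value.—*** Let a cycle use $N_{\rm h}$ atoms at temperature $T_{\rm h}$ and $N_{\rm c}$ atoms at $T_{\rm c}$, and let it absorb the heat $Q_{\rm h}>0$ from the hot reservoir. Strokes without an atom are also allowed. Adding Eq. (6) for the two reservoirs gives

$$
\eta\le\eta_{\rm C}+\frac{T_{\rm c}}{Q_{\rm h}}\sum_{\alpha={\rm h,c}}N_\alpha\big[\mathscr C(\rho_\alpha)-\Lambda_d(\rho_\alpha)\big], \tag{12}
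$$

where $\eta_{\rm C}=1-T_{\rm c}/T_{\rm h}$. For complete consumption of the coherence, the efficiency of Ref. [3] is this expression with $\Lambda_d=0$. By Eq. (7), no finite engine obeying Eq. (2) reaches it.

Suppose that only the hot reservoir is coherent, that $\rho_{\rm h}$ has full rank, and that $Q_{\rm h}\ge N_{\rm h}T_{\rm h}\mathscr C(\rho_{\rm h})$. Run the self-locking engine on the hot atoms. Pass the remaining heat through a quasistatic Carnot cycle on a degenerate register, which adds no energy level. Together with Eq. (12), this shows that the optimal long-run efficiency is

$$
\eta_{\max}=\eta_{\rm C}+\frac{N_{\rm h}T_{\rm c}}{Q_{\rm h}}\big[\mathscr C(\rho_{\rm h})-\Theta(d^{-2/r})\big]. \tag{13}
$$

Three remarks are in order.

First, we make two assumptions that Eq. (1) does not need, and neither can be dropped. With a phase-locked drive, all of the coherence can be converted [8,9]. If the atoms may return, the reservoir itself serves as an unbounded memory [12].

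Second, the relative entropy of coherence fixes only the leading term of the work. The correction depends on the arithmetic of the atomic spectrum through $r$. For two-level atoms, the locked part is governed by a different measure, $M$.

Third, preparing an atom from $\gamma$ costs at least $T\mathscr C(\rho)$. A complete cycle of preparation and consumption thus dissipates at least $T\Lambda_d$ per atom.

***Example.—*** Consider the beam of weakly coherent two-level atoms of Ref. [3]. The cavity calculation there lets every atom meet a field in a thermal state. Whenever $[\omega_i,H_{\rm S}]=0$, however, $\Lambda(\rho|\omega_i)=\mathscr C(\rho)$. Equation (6) is then the ordinary Clausius inequality, for any photon-number cutoff. The atoms lose coherence, but none of it becomes work. A gain requires the field to retain a phase from one atom to the next.

For an engine that does retain a phase, we have $\mathscr C\simeq|\mu|^2\Omega/(Tz)$ with $z\simeq\tanh(\Omega/2T)$. Equation (8) then gives the locked fraction

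$$
\lim_{\mu\to0}\lim_{d\to\infty}d^2\,\frac{\Lambda_d}{\mathscr C}=\frac{2\pi^2Tz\,\kappa(z)}{\Omega}, \tag{14}
$$

which tends to $2\pi^2/3$ at high temperature. By Eq. (11), a loss $\delta$ per atom requires, and is achieved with, of order $\delta^{-1/2}$ levels. Three-level atoms that are coherent at two incommensurate frequencies need of order $\delta^{-1}$ levels.

***Conclusions and discussions.—*** We have strengthened the second law for coherent reservoirs by a term that depends on the engine, and we have shown that the resulting bound on the work has the correct order in the size of the working substance. An engine of that order needs no initial coherence of its own.

Three questions remain open. (i) The coefficient in Eq. (8) is exact for $\Lambda_d$, but we have not found the exact coefficient of $\delta_d$, which includes the cost of maintaining the reference. (ii) We do not know whether the logarithm is necessary for singular states. (iii) Our results concern mean work with quasistatic heat exchange, so fluctuations and finite power remain to be studied.

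---

# Supplementary Materials

Section I proves Eqs. (7), (8), and (10). Section II proves the upper bound in Eq. (11).

## I. The locked coherence of a finite working substance

### A. Two-level atoms

By Eq. (3) and the concavity of conditional entropy, $\Lambda(\rho|\omega)$ is concave in $\omega$. It therefore suffices to consider pure states $\sum_E\sqrt{p(E)}\,|E\rangle$, where $p$ is supported on at most $d$ real energies.

Let the atomic levels $|0\rangle,|1\rangle$ have energies $0,\Omega$. The block of $\mathcal D(\omega\otimes\rho)$ with total energy $E$ is $X=\sqrt P\rho\sqrt P$, where

$$
P={\rm diag}(a,b),\qquad a=p(E),\qquad b=p(E-\Omega).
$$

We have $\sum_EP=\mathbb 1$ and $S(\mathcal D\omega)=-\sum_E{\rm tr}\,\rho P\ln P$. Hence

$$
\Lambda(\rho|\omega)=\sum_Ef(a,b),\qquad f={\rm tr}\,\rho P\ln P+{\rm tr}\,P\rho\ln\rho-{\rm tr}\,X\ln X. \tag{S1}
$$

Let $\lambda_0,\lambda_1$ be the eigenvalues of $\rho$, and put $s=|\langle1|\lambda_0\rangle|^2$. Then $|\mu|^2=s(1-s)(\lambda_0-\lambda_1)^2$. Let $F(t)$ be the value of ${\rm tr}\,Y\ln Y$ for a positive $2\times2$ matrix $Y$ of trace $t$ and determinant $g^2=\lambda_0\lambda_1ab$.

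The first two terms of $f$ equal $\sum_{i,j}|\langle j|\lambda_i\rangle|^2\lambda_iP_{jj}\ln(\lambda_iP_{jj})$. The pairs $(\lambda_0a,\lambda_1b)$ and $(\lambda_0b,\lambda_1a)$ both have product $g^2$, and $\det X=g^2$ as well. With $t_0=\lambda_0a+\lambda_1b$ and $t_1=\lambda_0b+\lambda_1a$, it follows that

$$
f=(1-s)F(t_0)+sF(t_1)-F\big((1-s)t_0+st_1\big). \tag{S2}
$$

For $g>0$, write the eigenvalues of $Y$ as $ge^{\pm y}$. Then $t=2g\cosh y$ and $F'(t)=\ln g+1+y\coth y$, so

$$
tF''(t)=\frac{\cosh y\,(\sinh y\cosh y-y)}{\sinh^3y}=\kappa\Big(\sqrt{1-4g^2/t^2}\Big).
$$

The last expression also holds for $g=0$, where $F=t\ln t$. The remainder formula for linear interpolation turns Eq. (S2) into $f=\frac12s(1-s)(t_0-t_1)^2F''(t_*)$, that is,

$$
f=\kappa(z_*)\,|\mu|^2\,\frac{(a-b)^2}{2t_*},\qquad z_*^2=1-(1-z^2)\frac{ab}{t_*^2}. \tag{S3}
$$

The point $t_*$ lies between $t_0$ and $t_1$, and hence between $a$ and $b$. We draw three consequences.

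(i) Since $\kappa\ge2/3$ and $t_*\le(\sqrt a+\sqrt b)^2$, we have $f\ge\frac13|\mu|^2(\sqrt a-\sqrt b)^2$.

(ii) As $a/b\to1$, we have $f=[2M(\rho)+o(1)](\sqrt a-\sqrt b)^2$. This is uniform in $\rho$, because $\kappa$ is uniformly continuous.

(iii) There is an absolute constant $C$ with $f\le C(\sqrt a-\sqrt b)^2$. For $a/b\in[1/2,2]$ this follows from Eq. (S3). Otherwise it follows from $f\le C'\max(a,b)$, which holds because $f$ is continuous in $(\rho,a,b)$ and homogeneous of degree one in $(a,b)$.

Write $\nabla_\Omega\phi(E)=\phi(E)-\phi(E-\Omega)$. A set of at most $d$ energies splits into chains of spacing $\Omega$ and length at most $d$. The lowest Dirichlet eigenvalue of a chain gives

$$
\|\nabla_\Omega\phi\|^2\ge4\sin^2\frac{\pi}{2(d+1)}\,\|\phi\|^2 \tag{S4}
$$

for every $\phi$ supported on such a set. With $\phi=\sqrt p$, property (i) proves the inequality in Eq. (8).

### B. The leading coefficient and partial consumption

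Let $\chi_L$ be the pure state of an $L$-level ladder of spacing $\Omega$ with amplitudes proportional to $\sin[\pi n/(L+1)]$. It saturates Eq. (S4) for $d=L$. At distance more than $\sqrt L$ from both ends, $a/b\to1$ uniformly. By (iii), the remaining $O(\sqrt L)$ terms of Eq. (S1) are $O(L^{-3})$ each. Thus (ii) gives

$$
\Lambda(\rho|\chi_L)=\frac{2\pi^2M(\rho)+o(1)}{L^2}\quad\text{uniformly in }\rho. \tag{S5}
$$

For the matching lower bound, we may assume $\mu\ne0$ and $\Lambda(\rho|\omega)\le2\pi^2M/d^2$. Then (i) gives $|\sqrt a-\sqrt b|=O(1/d)$ for every pair. Fix a small $\zeta>0$ and put

$$
\phi=\sqrt{p+\zeta/d}-\sqrt{\zeta/d}.
$$

This function has the same support as $p$. Since $0\le\sqrt p-\phi\le\sqrt{\zeta/d}$, its norm is at least $1-\sqrt\zeta$. Moreover,

$$
|\nabla_\Omega\phi|=|\sqrt a-\sqrt b|\,\frac{\sqrt a+\sqrt b}{\sqrt{a+\zeta/d}+\sqrt{b+\zeta/d}}.
$$

The fraction is at most one. By (ii), we therefore have $f\ge(2M-\zeta)|\nabla_\Omega\phi|^2$ whenever $a/b$ lies in a neighborhood of $1$ that is independent of $d$. Outside that neighborhood, $a$ and $b$ are both $O(d^{-2})$. The fraction is then $O(d^{-1/2})$, and (i) gives the same inequality for large $d$. Equation (S4) now yields

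$$
\liminf_{d\to\infty}d^2\Lambda_d\ge\pi^2(2M-\zeta)(1-\sqrt\zeta)^2.
$$

Letting $\zeta\to0$ completes the proof of Eq. (8).

For Eq. (10), take $\chi=\chi_L$. The system SR has $d+L-1$ levels, so Eqs. (8) and (S5) give

$$
\frac{\Xi_\chi}{N}\ge\frac{2\pi^2M-o(1)}{(d+L-1)^2}-\frac{2\pi^2M'+o(1)}{L^2}.
$$

For $M'>0$, the choice $L=\lceil dM'^{1/3}/(M^{1/3}-M'^{1/3})\rceil$ gives Eq. (10). For $M'=0$, the outgoing atoms are diagonal and the trivial spectator suffices.

### C. General atoms

Let $u,v$ be energy eigenvectors with gap $\nu\neq0$, and complete them to an eigenbasis with vectors $w$. The Kraus operators $|0\rangle\langle u|+|1\rangle\langle v|$ and $|0\rangle\langle w|$ define a time-translation covariant channel onto a two-level atom of gap $\nu$. It preserves the element $\langle u|\rho|v\rangle$.

Since $\mathscr C(\tau)=S(\tau\|\mathcal D\tau)$, this channel cannot increase $\mathscr C(\omega\otimes\rho)$. Applying (i) at the $r$ chosen frequencies $\nu_1,\dots,\nu_r$ and averaging gives

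$$
\Lambda(\rho|\omega)\ge\frac{\mu_*^2}{3r}\sum_{j=1}^r\|\nabla_{\nu_j}\sqrt p\|^2. \tag{S6}
$$

We bound the sum by the Fourier argument familiar from Nash's inequality. Each coset of the group generated by the $\nu_j$ is a copy of $\mathbb Z^r$. Let $\phi$ be the restriction of $\sqrt p$ to one coset. By Cauchy–Schwarz, $|\hat\phi(\theta)|^2\le d\|\phi\|^2$.

The cube $\max_j|\theta_j|\le\pi(2d)^{-1/r}$ has normalized volume $1/(2d)$, so it carries at most half of $\|\phi\|^2$. Outside it, $\sum_j|1-e^{i\theta_j}|^2\ge4(2d)^{-2/r}$. Hence

$$
\sum_j\|\nabla_{\nu_j}\phi\|^2\ge2(2d)^{-2/r}\|\phi\|^2.
$$

Summing over the cosets and using Eq. (S6) proves Eq. (7).

## II. Stationary operation of the self-locking engine

In this section $C$ denotes constants that may depend on $\rho$ and $H_{\rm A}$, but not on the ladder length $L$.

### A. The stroke

The coherent frequencies generate an additive group $\Gamma$ with an integer basis $\Omega_1,\dots,\Omega_r$. Each $\Omega_a$ is a finite sum of coherent frequencies. All the $\Omega_a$ are therefore coherent frequencies of one fixed tensor power of $\rho$.

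A buffer that collects this many atoms by energy-conserving swaps multiplies $\dim{\rm S}$ by a constant, so we treat such a group as one atom. We shall use only that $\rho$ and $\gamma$ have the same mean energy, and that the target $S(\gamma)-S(\rho)$ is additive and equals $\mathscr C$ for each original atom.

We may thus choose energy eigenvectors $u_a,v_a$ with $E_{v_a}-E_{u_a}=\Omega_a$ and $\langle v_a|\rho|u_a\rangle>0$. Write

$$
H_{\rm A}=H_0+\sum_a\Omega_am_a,
$$

where $H_0$ replaces each energy by a fixed representative of its class modulo $\Gamma$, and the $m_a$ are integer-valued functions of $H_{\rm A}$. Then $[H_0,\rho]=0$. Put $\rho_\theta=e^{i\theta\cdot m}\rho e^{-i\theta\cdot m}$ and $Y_a=i|v_a\rangle\langle u_a|-i|u_a\rangle\langle v_a|$. Direct calculation gives

$$
{\rm tr}\,\rho_\theta Y_a=k_a\sin\theta_a,\qquad {\rm tr}\,\rho_\theta Y_a^2=y_a, \tag{S7}
$$

with $k_a=2\langle v_a|\rho|u_a\rangle>0$ and $y_a=\langle u_a|\rho|u_a\rangle+\langle v_a|\rho|v_a\rangle>0$.

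The working substance has $H_{\rm S}=\sum_a\Omega_an_a$ with $n_a\in\{1,\dots,L\}$. We take $L=2^{J+3}\ell_0$, where the integer $\ell_0\ge4\max_a\|m_a\|$ is fixed in Sec. II B and $J$ is arbitrary. Put

$$
\epsilon=L^{-2},\qquad x(n)=\min(n,L+1-n).
$$

Fix a smooth function $\alpha:\mathbb R\to[0,\pi/2]$ that equals $\pi/2$ on $(-\infty,1]$ and vanishes on $[2,\infty)$.

The thermal part B contains a register K of the same dimension as the atom, and one meter qubit for each ladder. All of these have zero Hamiltonian. For now we suppose that they have been prepared in $|0\rangle$. Section II D accounts for this preparation.

Let $\{|j\rangle\}$ be an atomic energy basis, identified with a basis of K. The stroke has the following steps. Each unitary is applied at a random time, and ladder shifts are cyclic, so Eq. (2) holds.

1. **Absorption.** A controlled shift followed by a swap, taken as one unitary, maps $|n\rangle_{\rm S}|j\rangle_{\rm A}|0\rangle_{\rm K}$ to $|n+m(j)\rangle_{\rm S}|0\rangle_{\rm A}|j\rangle_{\rm K}$. This is the usual encoding relative to a reference [13,21].
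2. **Locking.** Choose $a$ uniformly from $1,\dots,r$, and apply $e^{i\epsilon n_aY_a}$ to SK.
3. **Release.** Draw $j'$ with probability $\langle j'|\rho|j'\rangle$, and shift $n$ by $-m(j')$.
4. **Recentering.** For each ladder, draw $\ell\in\{\ell_0,2\ell_0,\dots,L/8\}$ with $\Pr(\ell\ge2^j\ell_0)=4^{-j}$ for $0\le j\le J$. With $\varphi_n=\alpha(x(n)/\ell)$, apply a controlled rotation and a controlled shift to the ladder and its meter:
$$
|n\rangle|0\rangle\mapsto\cos\varphi_n|n\rangle|0\rangle+\sin\varphi_n|n\pm L/2\rangle|1\rangle.
$$
The sign is the one that keeps the result in $\{1,\dots,L\}$.
5. **Extraction.** Bring the atom to $\gamma$, and return K and the meters to their Gibbs states, as in Sec. II D.

Let $\omega$ be *any* stationary state of the resulting channel on S. Step 4 empties the levels with $x\le\ell_0$, and every jump lands at $x\ge L/4$. Hence $\omega$ is supported on $x>\ell_0$, and steps 1–3 never cross an end of a ladder. We may therefore embed each ladder in $\ell^2(\mathbb Z)$ and define its phase by $e^{i\theta}|n\rangle=|n+1\rangle$.

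On this support the random timing has a simple effect. In step 1 it dephases only $H_0$, which leaves $\rho$ unchanged. The state of SK after step 1 is thus

$$
e^{i\theta\cdot m}(\omega\otimes\rho)e^{-i\theta\cdot m}.
$$

Steps 2 and 3 are unaffected, since each changes the energy by a definite amount. In step 4 the timing separates the shifts $0$, $+L/2$, and $-L/2$.

We now study one ladder and drop its index. Averages in $\omega$ are written $\langle\cdot\rangle$, and averages just before step 4 are written $\langle\cdot\rangle'$.

### B. The ladder stays away from its ends

The populations follow a classical Markov chain. Steps 1–3 add to $n$ an independent increment $\xi$ with zero mean and $|\xi|\le2\|m\|\le\ell_0/2$. In step 4, the jump probability $q(x)=\mathbb E_\ell\sin^2\alpha(x/\ell)$ lies between $\Pr(\ell\ge x)$ and $\Pr(\ell>x/2)$. Therefore

$$
q=1\ \ (x\le\ell_0),\qquad q\ge\frac{\ell_0^2}{4x^2}\ \ (\ell_0<x\le L/8),\qquad q\le\frac{4\ell_0^2}{x^2}\ \ (\text{all }x). \tag{S8}
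$$

Let $G(n)=n^{-6}+(L+1-n)^{-6}$, so that $x^{-6}\le G\le2x^{-6}$. For $x>\ell_0$, Taylor's theorem gives

$$
\mathbb E\,G(n+\xi)-G(n)\le C_1x^{-8},
$$

with $C_1$ independent of $\ell_0$ and $L$. We fix $\ell_0$ so that $\ell_0^2/4\ge C_1+1$ for every ladder.

Starting from $n$ just before step 4, the mean change of $G$ over one period is at most

$$
C_1x^{-8}\,\mathbf 1_{x>\ell_0}-q\,x^{-6}+Cq\,L^{-6}\ \le\ -x^{-8}+CL^{-6}x^{-2}.
$$

For $x\le L/8$ this inequality follows from Eq. (S8). For $x>L/8$ we also use $x^{-8}\le CL^{-6}x^{-2}$.

The stationary mean change is zero. Jensen's inequality then gives $\langle x^{-8}\rangle'\le CL^{-6}(\langle x^{-8}\rangle')^{1/4}$, and hence

$$
\langle x^{-8}\rangle'\le CL^{-8}=C\epsilon^4. \tag{S9}
$$

### C. The phase locks

We apply stationarity to $V(\theta)=(1-\cos\theta)^2$. This function satisfies

$$
V'(\theta)\sin\theta\ge\sin^4\theta,\qquad V''(\theta)=4\sin^2\theta-2(1-\cos\theta). \tag{S10}
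$$

The last term of $V''$ is what excludes the unstable point $\theta=\pi$. Put $Z=\langle\sin^4\theta\rangle^{1/2}$, so that $\langle\sin^2\theta\rangle\le Z$.

Steps 1 and 3 commute with $\theta$. With probability $1/r$, step 2 replaces $V(\theta)$ by $V(\theta-\epsilon Y)$, and otherwise it leaves $V$ unchanged. By Taylor's theorem and Eqs. (S7) and (S10),

$$
\langle V\rangle'-\langle V\rangle\le\frac1r\Big[-k\epsilon Z^2+2y\epsilon^2Z-y\epsilon^2\langle1-\cos\theta\rangle\Big]+C\epsilon^3. \tag{S11}
$$

These steps move $\theta$ by at most $\epsilon$, so $(\langle\sin^4\theta\rangle')^{1/2}\le3(Z+\epsilon^2)$.

Now consider step 4 at fixed $\ell$. The shifts commute with $V$. The matrix elements $V_{nn'}$ vanish for $|n-n'|>2$, so $V$ does not connect the two regions where $\sin\varphi\ne0$. In the Heisenberg picture, $V$ therefore changes by the operator

$$
(\delta V)_{nn'}=-V_{nn'}\big[1-\cos(\varphi_n-\varphi_{n'})\big].
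$$

The function $\varphi_n=\alpha(n/\ell)+\alpha((L+1-n)/\ell)$ is smooth in $n$, and its $j$th derivative is $O(\ell^{-j})$. Let $g_n$ be its first derivative. For $|n-n'|\le2$, expansion about the midpoint gives

$$
1-\cos(\varphi_n-\varphi_{n'})=\tfrac12(n-n')^2g_ng_{n'}+O(\ell^{-4}),
$$

$$
g_ng_{n'}=\tfrac12(g_n^2+g_{n'}^2)+O(\ell^{-4}).
$$

All these terms vanish unless both sites have $x\le4\ell$. A Hermitian matrix of fixed bandwidth with such remainders as entries is bounded by $C\ell^{-4}\mathbf 1_{x\le4\ell}$. Since $(V'')_{nn'}=-(n-n')^2V_{nn'}$ and $V''\le4\sin^2\theta$, we obtain the operator inequalities

$$
\delta V\le\tfrac12\,gV''g+C\ell^{-4}\mathbf 1_{x\le4\ell}\le\{g^2,\sin^2\theta\}+C\ell^{-4}\mathbf 1_{x\le4\ell}. \tag{S12}
$$

Each dyadic scale $\ell$ has probability at most $(\ell_0/\ell)^2$. On the sites $1,\dots,L$, summing geometric series gives

$$
\mathbb E_\ell\,g^2\le Cx^{-4},\qquad \mathbb E_\ell\,\ell^{-4}\mathbf 1_{x\le4\ell}\le Cx^{-6}.
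$$

By Cauchy–Schwarz and Eq. (S9), step 4 raises the mean of $V$ by at most

$$
C\big(\langle x^{-8}\rangle'\,\langle\sin^4\theta\rangle'\big)^{1/2}+C\langle x^{-6}\rangle'\le C\epsilon^2Z+C\epsilon^3. \tag{S13}
$$

In a stationary state, the changes bounded in Eqs. (S11) and (S13) add up to zero. Thus

$$
y\epsilon^2\langle1-\cos\theta\rangle\le-k\epsilon Z^2+C\epsilon^2Z+C\epsilon^3.
$$

The maximum of the right-hand side over $Z$ is $O(\epsilon^3)$. For every ladder we conclude that

$$
\langle1-\cos\theta_a\rangle\le C\epsilon. \tag{S14}
$$

### D. The work

We use the standard isothermal exchange by successive swaps [8,22]. Let a system be in a state $\tau$, and let $\sigma_0,\sigma_1$ be full-rank states that commute with its Hamiltonian. Interpolate linearly from $\sigma^{(0)}=\sigma_0$ to $\sigma^{(I)}=\sigma_1$. Swap the system in turn, at random times, with thermal copies whose Hamiltonians are $-T\ln\sigma^{(i)}$. The system ends in $\sigma_1$, and the copies lose the energy $Q_{\rm B}$ given by

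$$
\frac{Q_{\rm B}}T=S(\sigma_1)+{\rm tr}\,\tau\ln\sigma_0-\sum_{i=1}^IS\big(\sigma^{(i-1)}\|\sigma^{(i)}\big). \tag{S15}
$$

The last sum is $O(1/I)$. The procedure does not depend on $\tau$, and it leaves the state of the ladders unchanged.

Two uses of Eq. (S15) are needed, and each holds up to an arbitrarily small error. Taking the atom from $|0\rangle$ to $\gamma$ contributes $S(\gamma)$. Preparing a degenerate register in $|0\rangle$, and later returning it from $\tau$ to its Gibbs state with $\sigma_0=\sigma$, contributes ${\rm tr}\,\tau\ln\sigma$ in total.

In a stationary stroke, the mean energies of S and of the atom do not change. Therefore

$$
\frac WT=S(\gamma)+{\rm tr}\,\tau_{\rm K}\ln\sigma_{\rm K}+\sum_{\rm meters}\mathbb E_\ell\,{\rm tr}\,\tau_\ell\ln\sigma_\ell. \tag{S16}
$$

Here $\tau_{\rm K}$ and $\tau_\ell$ are the states of K and of a meter before step 5. We are free to choose $\sigma_{\rm K}$ and $\sigma_\ell$.

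*The meters.* Given $\ell$, Markov's inequality and Eq. (S9) show that a meter reads $1$ with probability

$$
P_\ell\le\Pr(x<2\ell)\le C(\ell/L)^8.
$$

Choose $\sigma_\ell={\rm diag}(1-e_\ell,e_\ell)$ with $e_\ell=(\ell/L)^4$. Then

$$
-{\rm tr}\,\tau_\ell\ln\sigma_\ell\le P_\ell/e_\ell+2e_\ell\le C(\ell/L)^4.
$$

The average over the dyadic scales is at most $C\sum_\ell\ell^2/L^4\le C\epsilon$.

*The register.* Steps 1 and 2 act on SK as $U=e^{i\epsilon n_aY_a}e^{i\theta\cdot m}$. If K starts in an eigenvector of $\rho$, the probability that it leaves this vector is at most

$$
\big\langle(U-1)^\dagger(U-1)\big\rangle\le2(\epsilon L)^2+C\sum_b\langle1-\cos\theta_b\rangle\le C\epsilon,
$$

by Eq. (S14). In the eigenbasis of $\rho$, the diagonal of $\tau_{\rm K}$ thus differs from that of $\rho$ by $O(\epsilon)$. With $\sigma_{\rm K}=(1-\epsilon)\rho+\epsilon\mathbb 1/\dim{\rm K}$, we get

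$$
-{\rm tr}\,\tau_{\rm K}\ln\sigma_{\rm K}\le S(\rho)+C\epsilon\big(1+\|\ln\sigma_{\rm K}\|\big).
$$

Equation (S16) now gives, in every stationary state,

$$
\frac WT\ge S(\gamma)-S(\rho)-\frac{C}{L^2}\big(1+\|\ln\sigma_{\rm K}\|\big). \tag{S17}
$$

The norm is bounded if $\rho$ has full rank, and it is $O(\ln L)$ in general.

*Finite baths and arbitrary initial states.* A finite B prepares $|0\rangle$ only approximately. Fix $L$, and fix the exchanges of step 5 so that their total error is below $\epsilon$. Then let the preparation errors tend to zero. The channel on S and the heat per stroke, an affine function of the input state, converge uniformly to those for perfect preparation. By compactness, the stationary states accumulate only at stationary states of the ideal channel. Hence, for some finite B, Eq. (S17) holds in all stationary states with a larger $C$.

From any initial state, the time-averaged state under a finite-dimensional channel converges to a stationary state. Since the heat is affine in the state and the energy of S is bounded, Eq. (S17) also bounds the long-run work per stroke.

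Finally, $\dim{\rm S}\le CL^r$, and the allowed values of $L$ differ by factors of two. Choosing the largest $L$ with $\dim{\rm S}\le d$ proves the upper bound in Eq. (11) for large $d$, together with its version for singular $\rho$. The finitely many remaining values of $d$ are covered by $\delta_d\le\mathscr C(\rho)$, after enlarging $c_2$.
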